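\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Lk}{\mathcal L}
\newcommand{\sou}{\mathsf s}
\newcommand{\tar}{\mathsf t}
\newcommand{\df}{\mathrm{def}}
\newcommand{\dl}{\mathrm{def,lin}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\lv}{\overleftarrow}
\newcommand{\rv}{\overrightarrow}

\begin{document}

\title[Linear deformation cohomology of VB-groupoids]{Direct proofs of Morita invariance and of the van Est theorem for deformations of VB-groupoids}
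\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
La Pastina and Vitagliano proved that the linear deformation cohomology of a VB-groupoid is Morita invariant. We give a short self-contained proof: the two VB-groupoids are open in their linking groupoid, and one explicit formula shows that both restriction maps are homotopy equivalences. We also derive their van Est theorem from a single double complex, without assuming any earlier van Est theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

VB-groupoids present vector bundles over differentiable stacks, much as Lie groupoids present the stacks themselves. La Pastina and Vitagliano \cite{LV} showed that the infinitesimal deformations of a VB-groupoid $\V$ are governed by its \emph{linear deformation complex}. This is a subcomplex, first considered in \cite{ETV}, of the deformation complex of Crainic, Mestre and Struchiner \cite{CMS}. The central theorem of \cite{LV} says that its cohomology is Morita invariant, and our main purpose is to prove this in a simpler way. We also treat the other principal result of \cite{LV}, a van Est theorem.

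The obstacle to Morita invariance is that deformation cochains can be neither pulled back nor pushed forward along a Morita map $\Psi:\V_1\to\V_2$. The proof in \cite{LV} (see also \cite{LP}) goes through the zigzag
\[
T^*\V_1\longleftarrow\Psi^*T^*\V_2\longrightarrow T^*\V_2 .
\]
Both arrows are Morita maps, by three corollaries of the characterization of VB-Morita maps due to del Hoyo and Ortiz \cite{dHO}. The invariance theorem for VB-cohomology of \cite{dHO} is then applied, and the linear part is extracted by a linearization map on each of the three terms.

We use none of these steps. Deformation cochains can always be \emph{restricted to an open subgroupoid}, and $\V_1$, $\V_2$ are open subgroupoids of the linking groupoid of $\Psi$. A prism formula inverts each restriction up to homotopy. It commutes with homotheties, so there is nothing to linearize.

The tools themselves are known. Linking groupoids are standard in operator algebras \cite{SW}, and the description of deformation cochains as functions on the cotangent groupoid comes from \cite{GSM,CMS}. Patching local homotopies by a partition of unity appears in Crainic's proof of Morita invariance for differentiable cohomology \cite{Cr}. The closest work is that of Brahic \cite{Br}, who constructs explicit homotopy inverses for Morita fibrations in this way and shows that they preserve homogeneous cochains and VB-cochains. Our averaged operators are of the same kind. What we add is the reduction to open inclusions, which removes the need for fibrations and for any comparison between the two cotangent groupoids.

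The van Est theorem is deduced in \cite{LV} from its nonlinear version in \cite{CMS}, which rests on the van Est theorem for representations up to homotopy \cite{AS} (see also \cite{CD}). That last deduction is short, and what we simplify here is the chain of results behind it. We adapt the double complex of \cite{Cr} directly to deformation cochains, and recover the van Est map as a zigzag, as \cite{LBM,MS} do for trivial coefficients. The additional ingredient is one column that links multiderivations to vector fields. Two general facts are quoted: normalization of cochains, and the Poincar\'e lemma along the fibers of a submersion.

The note has two sections. In the first, Subsections \ref{sec:prel} and \ref{sec:cot} fix the definitions, Subsection \ref{sec:res} contains the prism formula, and Subsection \ref{sec:link} proves Morita invariance (Theorem \ref{thm:morita}). The second section proves the van Est theorem (Theorem \ref{thm:ve}) and is not needed for the first.

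We take for granted the basic theory of Lie groupoids, including their tangent and cotangent groupoids \cite{Mac}. Manifolds are Hausdorff and second countable, and different components may have different dimensions. Source and target are written $\sou,\tar$ in every groupoid, and $h_\lambda$ denotes multiplication by $\lambda$ in the fibers of a vector bundle.

\section{Morita invariance}

\subsection{Preliminaries}\label{sec:prel}

Let $\V\rra E$ be a Lie groupoid, with Lie algebroid $W=\ker T\sou|_E$ and anchor $\rho$. Tangent vectors are multiplied in the tangent groupoid $T\V\rra TE$. Note that $\xi\,\xi'^{-1}$ is linear in the pair $(\xi,\xi')$. The formulas $\rv w(v)=w\,0_v$ and $\lv w(v)=0_v\,w^{-1}$ give isomorphisms $W_{\tar(v)}\cong\ker T_v\sou$ and $W_{\sou(v)}\cong\ker T_v\tar$.

\begin{definition}[\cite{CMS}, graded as in \cite{LV}]
For $n\geq0$, $C^n_\df(\V)$ consists of the smooth maps $c:\V^{(n+1)}\to T\V$ such that $c(v_0,\dots,v_n)\in T_{v_0}\V$ and $s_c:=T\sou\circ c$ is independent of $v_0$. (For $n=0$ these are the $\sou$-projectable vector fields.) The differential is
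\begin{equation}\label{eq:delta}
\begin{aligned}
\delta c(v_0,\dots,v_{n+1})={}&-c(v_0v_1,\dots,v_{n+1})\,c(v_1,\dots,v_{n+1})^{-1}\\
&+\sum_{i=1}^n(-1)^{i-1}c(v_0,\dots,v_iv_{i+1},\dots,v_{n+1})\\
&+(-1)^nc(v_0,\dots,v_n).
\end{aligned}
\end{equation}
One also sets $C^{-1}_\df(\V)=\Gamma(W)$, with $\delta\alpha=\lv\alpha+\rv\alpha$.
\end{definition}

A \emph{VB-groupoid} $(\V\rra E;\G\rra M)$ consists of two Lie groupoids, together with vector bundles $\V\to\G$ and $E\to M$ whose projections and homotheties are groupoid morphisms \cite{BCdH}. The structure maps of $\V$ are then vector bundle maps. The \emph{linear deformation complex} $C_\dl(\V)$ consists of the cochains fixed by
\[
h_\lambda^*c:=(Th_\lambda)^{-1}\circ c\circ h_\lambda\qquad\text{for all }\lambda>0 .
\]
A morphism of VB-groupoids $\Psi:\V_1\to\V_2$ is a \emph{VB-Morita map} if
\begin{itemize}
\item it is \emph{fully faithful}: $(\tar,\Psi,\sou)$ exhibits $\V_1$ as the fibered product of manifolds $E_1\times_{E_2}\V_2\times_{E_2}E_1$;
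\item it is \emph{essentially surjective}: the map $\V_2\times_{E_2}E_1\to E_2$, $(v,e)\mapsto\tar(v)$, defined on the pairs with $\sou(v)=\Psi(e)$, is a surjective submersion.
\end{itemize}

\begin{remark}\label{rmk:sub}
Suppose that a vector bundle map is a submersion of total spaces. Differentiating along the zero section shows that it covers a submersion and is fiberwise onto. In suitable bundle charts it therefore reads $(a,b;\xi,\eta)\mapsto(a;\xi)$, with $\xi,\eta$ linear fiber coordinates. This applies to the source and target of a VB-groupoid.
\end{remark}

\subsection{The cotangent groupoid}\label{sec:cot}

Let $\K:=T^*\V\rra W^*$ be the cotangent groupoid, where $W^*\to E$ is dual to $W\to E$. It is a VB-groupoid over $\V\rra E$, with
\begin{equation}\label{eq:cot}
\begin{gathered}
\langle\tar(\theta),w\rangle=\langle\theta,\rv w\rangle,\qquad
\langle\sou(\theta),w\rangle=-\langle\theta,\lv w\rangle,\\
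\langle\theta\theta',\xi\xi'\rangle=\langle\theta,\xi\rangle+\langle\theta',\xi'\rangle .
\end{gathered}
\end{equation}
The cotangent lifts $\hat h_\lambda\theta:=\theta\circ(Th_\lambda)^{-1}$ are automorphisms of $\K$. An $n$-cochain on $\K$ is a smooth function on $\K^{(n)}$, and $\delta$ is the usual alternating sum over faces. Call an $n$-cochain $f$ \emph{admissible} if the following hold, the last two being void for $n=0$:
\begin{enumerate}
\item[(A1)] $f$ is linear on the fibers of $\K^{(n)}\to\V^{(n)}$ and invariant under all $\hat h_\lambda$;
\item[(A2)] $f(\theta_1,\dots,\theta_n)=0$ if $\theta_1$ is a zero covector;
\item[(A3)] $f(0_v\theta_1,\theta_2,\dots,\theta_n)=f(\theta_1,\dots,\theta_n)$ whenever $0_v\theta_1$ is defined.
\end{enumerate}

The next lemma is \cite[Proposition 3.9]{CMS}, with the homotheties added as in \cite{LV}. We include the verification.

\begin{lemma}\label{lem:cot}
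For $c\in C^{n-1}_\dl(\V)$ and $\theta_j\in T^*_{v_j}\V$ put
\[
f_c(\theta_1,\dots,\theta_n)=\langle\theta_1,c(v_1,\dots,v_n)\rangle
\]
if $n\geq 1$, and $f_c=-\langle\,\cdot\,,c\rangle$ if $n=0$. Then $c\mapsto f_c$ is an isomorphism of complexes onto the admissible cochains.
\end{lemma}

\begin{proof}
Let $n\geq1$. The map $(\theta_1,\dots,\theta_n)\mapsto\theta_1$ is fiberwise onto. Hence the linear functions satisfying (A2) are exactly the $f_c$, for $c$ smooth with $c(v_1,\dots,v_n)\in T_{v_1}\V$. By \eqref{eq:cot}, $\tar(\theta_1)=0$ means that $\theta_1=\zeta\circ T_{v_1}\sou$ for some $\zeta\in T^*E$, and then $0_v\theta_1=\zeta\circ T_{vv_1}\sou$. So (A3) says that $T\sou\circ c$ is independent of $v_1$. For every $n$, the identity $f_{h_\lambda^*c}=f_c\circ\hat h_\lambda$ matches the two invariance conditions.

Finally, by the product rule in \eqref{eq:cot}, the first two terms of $\delta f_c$ add up to the pairing of $\theta_1$ with the first term of \eqref{eq:delta}. The other terms agree one by one. For $n=0$, the equality $\delta f_c=f_{\delta c}$ is the first line of \eqref{eq:cot}.
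\end{proof}

\subsection{Restriction to an open subset}\label{sec:res}

Let $U\subset M$ be an open set meeting every orbit of $\G$. Write $\V|_U$ and $\K|_U$ for the open subgroupoids of arrows with both ends over $U$, so that $\K|_U=T^*(\V|_U)$.

\begin{lemma}\label{lem:sec}
Every point of $M$ has an open neighborhood $N$ over which $\sou:\K\to W^*$ has a section $\sigma:W^*|_N\to\K$ such that $\tar\circ\sigma$ takes values over $U$, and $\sigma$ is a vector bundle map commuting with all $\hat h_\lambda$.
\end{lemma}

\begin{proof}
Choose an arrow $g\in\G$ from the given point to $U$. By Remark \ref{rmk:sub}, $\sou:\V\to E$ has a local section $\gamma:E|_N\to\V$ which is a vector bundle map and whose base map passes through $g$. Shrink $N$ so that $\tar\circ\gamma$ takes values over $U$, and $\gamma$ takes values in a bundle chart where $\tar$ reads $(a,b;\xi,\eta)\mapsto(a;\xi)$.

The span $\Delta$ of the $\partial_a$ and $\partial_\xi$ is a complement to $\ker T\tar$ preserved by $Th_\lambda$. By \eqref{eq:cot}, prescribing $\sou(\theta)$ amounts to prescribing $\theta$ on $\ker T\tar$. So for $z\in W^*_e$ there is a unique $\sigma(z)\in T^*_{\gamma(e)}\V$ with source $z$ that vanishes on $\Delta$. It depends smoothly and linearly on $z$, and it is equivariant by uniqueness.
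\end{proof}

\begin{proposition}\label{prop:res}
The restriction $r:C_\dl(\V)\to C_\dl(\V|_U)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cot} we may work with admissible cochains. Take a locally finite cover $(N_i)$ of $M$ with sections $\sigma^i$ as in Lemma \ref{lem:sec}. Take also a subordinate partition of unity $(\chi_i)$, and pull it back to $W^*$. Given a string
\[
\Theta=\big(z_0\xleftarrow{\theta_1}z_1\xleftarrow{\theta_2}\cdots\xleftarrow{\theta_n}z_n\big)\in\K^{(n)}
\]
and a multi-index $I=(i_0,\dots,i_n)$ with each $z_j$ over $N_{i_j}$, put
\[
\sigma_j=\sigma^{i_j}(z_j),\qquad
\theta_j'=\sigma_{j-1}\theta_j\sigma_j^{-1}\in\K|_U,\qquad
\chi_I=\chi_{i_0}(z_0)\cdots\chi_{i_n}(z_n).
\]
Let $\Theta'=(\theta_1',\dots,\theta_n')$, which means $\tar(\sigma_0)$ if $n=0$. For an $n$-cochain $f$ on $\K|_U$, respectively an $(n+1)$-cochain $f$ on $\K$, define
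\begin{align*}
Sf(\Theta)&=\sum_I\chi_I\,f(\Theta'),\\
Qf(\Theta)&=\sum_I\chi_I\sum_{j=0}^n(-1)^jf(\theta_1,\dots,\theta_j,\sigma_j^{-1},\theta'_{j+1},\dots,\theta'_n).
\end{align*}
These are smooth $n$-cochains on $\K$. We set $Q=0$ on $0$-cochains.

\smallskip
\emph{The homotopy formula.} For fixed $I$, the inner sum is the value of $f$ on the standard triangulation $\Pi\Theta$ of the prism from $\Theta$ to $\Theta'$. It satisfies the classical identity $\partial\Pi\Theta+\Pi\partial\Theta=\Theta'-\Theta$ \cite[proof of Theorem 2.10]{Hat}, in which each face of $\Theta$ keeps the indices of its vertices. Also, the faces of $\Theta'$ are the primed faces of $\Theta$. Multiply by $\chi_I$ and sum over $I$. A term coming from the face that omits $z_j$ involves $i_j$ only through the factor $\chi_{i_j}(z_j)$, and these factors sum to $1$. Therefore
\[
\delta S=S\delta,\qquad \delta Q+Q\delta=Sr-\id .
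\]
If $\Theta$ lies in $\K|_U$, so does its prism. Hence the same formula defines $Q$ on $\K|_U$, and there $\delta Q+Q\delta=rS-\id$.

\smallskip
\emph{$S$ and $Q$ preserve admissibility.} Condition (A1) is preserved because the $\sigma^i$ are linear and equivariant, while $\chi_I$ depends only on points of $M$.

If $\theta_1$ is a zero covector, so are $\sigma_0$, $\sigma_1$ and $\theta'_1$. The first argument of $f$ then vanishes in every term, which gives (A2).

For (A3), suppose that $0_v\theta_1$ is defined. Then $z_0$, and hence $\sigma_0$, is zero, both before and after replacing $\theta_1$ by $0_v\theta_1$. So the terms of $Qf$ with $j=0$ vanish by (A2). Consider any other term of $Qf$, or any term of $Sf$. Making the replacement, or changing $i_0$, at most multiplies the first argument of $f$ on the left by a zero covector, which lies in $\K|_U$ in the case of $S$. By (A3), the value of $f$ does not change. The only other dependence on $z_0$ and $i_0$ is through $\chi_{i_0}(z_0)$, which sums to $1$.
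\end{proof}

\subsection{The linking groupoid}\label{sec:link}

We can now prove the main theorem.

\begin{theorem}[Morita invariance]\label{thm:morita}
A VB-Morita map $\Psi:\V_1\to\V_2$ induces a canonical isomorphism $H_\dl(\V_1)\cong H_\dl(\V_2)$. Moreover, the two linear deformation complexes are homotopy equivalent.
\end{theorem}

\begin{proof}
Let $F:E_1\sqcup E_2\to E_2$ be $\Psi$ on $E_1$ and the identity on $E_2$. Let $\Lk\rra E_1\sqcup E_2$ be the groupoid of triples $(e,v,e')$ with $v:F(e')\to F(e)$ in $\V_2$, multiplied by
\[
(e,v,e')(e',v',e'')=(e,vv',e'').
\]
Sorting the triples by the positions of $e$ and $e'$, and using full faithfulness, we get
\[
\Lk=\V_1\sqcup P\sqcup P^{-1}\sqcup\V_2,\qquad P=\V_2\times_{E_2}E_1 .
\]
By Remark \ref{rmk:sub}, $P$ is a vector bundle over $P_0=\G_2\times_{M_2}M_1$. The source $P\to E_1$ is a surjective submersion, being a pullback of $\sou:\V_2\to E_2$. The target $P\to E_2$ is one by essential surjectivity. The multiplication is smooth by the universal property of fibered products. Thus $\Lk$ is a Lie groupoid, and the homotheties act on it by morphisms.

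By Remark \ref{rmk:sub} again, $P_0\to M_1$ and $P_0\to M_2$ are surjective submersions. So $\Lk$ is a VB-groupoid over the Lie groupoid
\[
\G_1\sqcup P_0\sqcup P_0^{-1}\sqcup\G_2\rra M_1\sqcup M_2,
\]
and each of the open sets $M_1$, $M_2$ meets all the orbits of the latter. Since $\Lk|_{M_i}=\V_i$, Proposition \ref{prop:res} shows that both restrictions
\[
C_\dl(\V_1)\longleftarrow C_\dl(\Lk)\longrightarrow C_\dl(\V_2)
\]
are homotopy equivalences. Neither depends on any choice.
\end{proof}

\section{The van Est map}

\subsection{Preliminaries}

Let $(\V\rra E;\G\rra M)$ be a VB-groupoid and write $C^n=C^n_\df(\V)$. The space $C^{q-1}_\df(W)$ consists of the \emph{multiderivations} \cite{CM}. These are the alternating $\mathbb R$-multilinear maps $c:\Gamma(W)^q\to\Gamma(W)$ admitting a \emph{symbol} $\sigma_c:\wedge^{q-1}W\to TE$, a bundle map such that
\[
c(\alpha_1,\dots,\varphi\alpha_q)=\varphi\,c(\alpha_1,\dots,\alpha_q)+\sigma_c(\alpha_1,\dots,\alpha_{q-1})(\varphi)\,\alpha_q
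\]
for $\varphi\in C^\infty(E)$.\footnote{We assume that $W$ has positive rank, so that $c$ determines $\sigma_c$. In rank zero the symbol has to be counted as part of the data. If the source fibers are connected, $\V$ is then a unit groupoid and both complexes in Theorem \ref{thm:ve} reduce to the linear vector fields on $E$.} The differential is the Chevalley--Eilenberg differential of the adjoint representation of $\Gamma(W)$. The subcomplex $C_\dl(W)$ consists of the cochains invariant under the automorphisms $Th_\lambda|_W$, $\lambda>0$.

A cochain $c\in C^n$ is \emph{normalized} if $c(v_0,\dots,v_n)$ lies in $TE$ when $v_0$ is a unit, and vanishes when another $v_i$ is a unit. There is no condition for $n=-1$. Normalized subcomplexes are marked with a hat.

Let $\phi^\alpha_\epsilon$ be the flow of $\lv\alpha$, for $\alpha\in\Gamma(W)$. Define $L_\alpha:C^n\to C^n$ by
\[
L_\alpha c(v_0,\dots,v_n)=\frac d{d\epsilon}\Big|_{\epsilon=0}c\big(v_0,\dots,v_{n-1},\phi^\alpha_\epsilon(v_n)\big)\qquad(n\geq1),
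\]
by $L_\alpha X=[\lv\alpha,X]$ on $C^0$, and by $L_\alpha\beta=[\alpha,\beta]$ on $C^{-1}$. For normalized $c\in C^n$ put
\[
R_\alpha c=(-1)^nL_\alpha c(\,\cdot\,,\dots,\,\cdot\,,\mathsf 1)\quad(n\geq1),\qquad
R_\alpha c=[c,\rv\alpha]|_E\quad(n=0).
\]
This is again normalized. The \emph{van Est map} of \cite{CMS,LV} is
\[
\VE(c)(\alpha_0,\dots,\alpha_p)=\sum_{\tau\in S_{p+1}}(-1)^\tau R_{\alpha_{\tau(p)}}\cdots R_{\alpha_{\tau(0)}}c,\qquad c\in\widehat C^p .
\]
In degree $-1$ the above conventions for the differentials require $\VE=-\id$, a sign that does not affect bijectivity. Here are the two results we quote.

\begin{proposition}[{\cite[Proposition 11.8]{CMS}}]\label{prop:norm}
For any Lie groupoid $\V$, the inclusion $\widehat C_\df(\V)\subset C_\df(\V)$ is a quasi-isomorphism.
\end{proposition}

\begin{proposition}[{\cite{Bu}, \cite[Theorem 2]{Cr}; see \cite[Section 3]{Me}}]\label{prop:poinc}
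Let $\pi:Y\to B$ be a surjective submersion whose fibers are connected and have no de Rham cohomology in degrees $1,\dots,k$. For a vector bundle $F\to B$, the complex of $\pi^*F$-valued forms along the fibers has cohomology $\Gamma(F)$ in degree $0$ and none in degrees $1,\dots,k$.
\end{proposition}

\subsection{The double complex}

Define $\iota:C^{n-1}\to C^n$ and $\kappa:C^n\to C^{n-1}$, for $n\geq1$, by
\begin{align*}
\iota c(v_0,\dots,v_n)&=c(v_0,\dots,v_{n-1}),\\
\kappa c(v_0,\dots,v_{n-1})&=(-1)^nc(v_0,\dots,v_{n-1},\mathsf 1).
\end{align*}
For $\beta\in C^{-1}$ put $\iota\beta=-\rv\beta$ and $\kappa\beta=0$. For $X\in C^0$ put $\kappa X=-X^\perp$, where $X^\perp$ is the $W$-component of $X|_E$ in $T\V|_E=W\oplus TE$. Finally, let $\delta'=\delta-(-1)^n\iota$ on $C^n$. Thus $\delta'$ is \eqref{eq:delta} without its last term, and $\delta'\beta=\lv\beta$.

\begin{lemma}\label{lem:id}
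We have $\delta'\iota=\iota\delta$, $\delta'^2=0$, $\kappa\iota=\pm\id$ and $\delta'\kappa+\kappa\delta'=\id$. The $L_\alpha$ form a representation of the Lie algebra $\Gamma(W)$, commute with $\delta'$, and satisfy $L_\alpha\iota=0$.
\end{lemma}

\begin{proof}
The first identity is read off from \eqref{eq:delta}, except on $C^{-1}$, where it says $\rv\beta(v_0v_1)\,\rv\beta(v_1)^{-1}=\rv\beta(v_0)+\lv\beta(v_0)$. It implies $\delta'^2=\delta^2=0$. The third identity is immediate.

For $c\in C^n$ with $n\geq1$, the last term of $\kappa\delta'c$ is $c$, and the others cancel $\delta'\kappa c$. For $X\in C^0$, linearity of division gives
\[
\kappa\delta'X(v)=X(v)\,X(\mathsf 1)^{-1}=X(v)+\lv{X^\perp}(v)=(X-\delta'\kappa X)(v).
\]
For $\beta\in C^{-1}$, we have $\lv\beta|_E=\rho(\beta)-\beta$, so $\kappa\delta'\beta=\beta$.

As for $L$, we have $[\lv\alpha,\lv\beta]=\lv{[\alpha,\beta]}$ and $[\lv\alpha,\rv\beta]=0$. These give the representation property, $L_\alpha\iota=0$ and commutation with $\delta'$ on $C^{-1}$. Commutation on $C^0$ follows by differentiating $\phi^\alpha_\epsilon(v)\phi^\alpha_\epsilon(v')^{-1}=vv'^{-1}$, and in higher degrees from $\phi^\alpha_\epsilon(vv')=v\,\phi^\alpha_\epsilon(v')$.
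\end{proof}

Let $\varphi\in C^\infty(E)$ act on $C^n$ as multiplication by $\varphi(\sou(v_n))$, and in the usual way on $C^{-1}$. Then $\delta'$ and $\kappa$ are $C^\infty(E)$-linear, and $L_\alpha(\varphi c)=\varphi L_\alpha c+\rho(\alpha)(\varphi)c$. Moreover, $L_{\varphi\alpha}=\varphi L_\alpha$ for $n\geq1$, while
\begin{equation}\label{eq:L}
L_{\varphi\alpha}X=\varphi L_\alpha X-s_X(\varphi)\,\lv\alpha\qquad(X\in C^0).
\end{equation}
Consider the alternating $\mathbb R$-multilinear maps $\Gamma(W)^q\to C^n$, with the Chevalley--Eilenberg differential $d$ of $L$. The operators $\delta'$ and $\kappa$ act on their values, and $d\delta'=\delta'd$. Let $\Omega^{n,q}$ be the subspace of $C^\infty(E)$-multilinear maps, and set
\[
D^{-1,q}=C^{q-1}_\df(W),\qquad D^{0,q}=\Omega^{0,q}+\delta'D^{-1,q},\qquad D^{n,q}=\Omega^{n,q}\quad(n\geq1).
\]

\begin{lemma}\label{lem:D}
The operators $\delta'$, $\kappa$ and $d$ preserve $D$. For $X\in\Omega^{0,q}$, the multiderivation $\kappa\,dX$ has symbol $(-1)^{q+1}s_X$.
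\end{lemma}

\begin{proof}
For $\delta'$ and $\kappa$ this follows from their $C^\infty(E)$-linearity and Lemma \ref{lem:id}. The operator $d$ preserves $D^{-1,\bullet}$, where it is the deformation differential, and hence $\delta'D^{-1,\bullet}$. It preserves $\Omega^{n,\bullet}$ for $n\geq1$, where $L$ is a flat $W$-connection. For $X\in\Omega^{0,q}$, the only failure of multilinearity of $dX$ comes from \eqref{eq:L}:
\[
dX(\alpha_0,\dots,\varphi\alpha_q)=\varphi\,dX(\alpha_0,\dots,\alpha_q)-(-1)^qs_{X(\alpha_0,\dots,\alpha_{q-1})}(\varphi)\,\lv{\alpha_q}.
\]
So $\kappa\,dX$ is a multiderivation with the stated symbol, and $dX=\delta'\kappa\,dX+\kappa\,d\delta'X$ lies in $D^{0,q+1}$.
\end{proof}

The rows of $D$ are thus contracted by $\kappa$. We turn to the columns.

\begin{lemma}\label{lem:col}
Suppose that $\G$ has $k$-connected $\sou$-fibers, and let $n\geq0$. The $d$-closed elements of $D^{n,0}$ form $\iota C^{n-1}$. For $1\leq q\leq k$, the $d$-closed elements of $D^{n,q}$ lie in $d\,\Omega^{n,q-1}$.
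\end{lemma}

\begin{proof}
The $\tar$-fibers of $\V$ are affine bundles over those of $\G$, hence $k$-connected. So Proposition \ref{prop:poinc} applies to the maps $\V^{(m+1)}\to\V^{(m)}$ that forget the last arrow (for $m=0$, the map $\tar$). The vector fields $\lv\alpha$, acting on the last arrow, identify the tangent bundle to their fibers with the pullback of $W$. Fix a splitting of $T\sou:T\V\to\sou^*TE$.

Let $n\geq1$. The splitting decomposes $c\in C^n$ into a section over $\V^{(n+1)}$ with values in $W_{\tar(v_0)}$, and the section $s_c(v_1,\dots,v_n)\in T_{\tar(v_1)}E$ over $\V^{(n)}$. In both cases $L_\alpha$ differentiates in the last arrow, on which the space of values does not depend. So $D^{n,\bullet}$ is the sum of two complexes as in Proposition \ref{prop:poinc}, and the claims follow.

Let $n=0$, and let $X\in D^{0,q}$ be closed. If $q\geq1$, use the splitting to choose $Z\in\Omega^{0,q-1}$ with $s_Z=(-1)^q\sigma_{\kappa X}$. If $q=0$, put $Z=0$. By Lemma \ref{lem:D}, $Y=X-dZ$ has $\kappa Y\in\Omega^{-1,q}$, so $Y=\delta'\kappa Y+\kappa\delta'Y\in\Omega^{0,q}$. Since $dY=0$, the same lemma gives $s_Y=0$. Thus $Y$ takes values in $\ker T\sou\cong\tar^*W$. Under this identification $d$ is the de Rham differential along the $\tar$-fibers, because $[\lv\alpha,\rv\beta]=0$. By Proposition \ref{prop:poinc}, $Y$ is right invariant if $q=0$, and lies in $d\,\Omega^{0,q-1}$ if $1\leq q\leq k$.
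\end{proof}

\subsection{The linear van Est theorem}

All the operators above are natural, so they commute with $h_\lambda^*$. Let $D_\lin\subset D$ be the invariant part. To pass to it we use a Taylor coefficient, as in \cite{CD,LV}.

Let $u\in C^{-1}$, or $u\in\Omega^{n,q}$ with $n\geq0$. In a bundle chart $\lambda(Th_\lambda)^{-1}=\operatorname{diag}(\lambda,1)$, so $\lambda h_\lambda^*u$ extends smoothly to $\lambda=0$. Put
\[
u_\lin=\frac d{d\lambda}\Big|_{\lambda=0}\lambda h_\lambda^*u .
\]
This is invariant, since $h_\mu^*(\lambda h_\lambda^*u)=\mu^{-1}(\lambda\mu)h_{\lambda\mu}^*u$, and it equals $u$ if $u$ is invariant. There are two consequences.
\begin{enumerate}
\item[(a)] If $du$ is invariant, differentiating $d(\lambda h_\lambda^*u)=\lambda\,du$ gives $d(u_\lin)=du$. So Lemma \ref{lem:col} also holds in $D_\lin$.
\item[(b)] On $C_\df(\V)$, the map $u\mapsto u_\lin$ is a cochain projection onto $C_\dl(\V)$ that preserves normalized cochains. So $\widehat C_\dl(\V)\subset C_\dl(\V)$ is a quasi-isomorphism, being a retract of the one in Proposition \ref{prop:norm}.
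\end{enumerate}

\begin{theorem}[Linear van Est theorem]\label{thm:ve}
The van Est map restricts to a cochain map $\VE:\widehat C_\dl(\V)\to C_\dl(W)$. If $\G$ has $k$-connected $\sou$-fibers, the induced map in cohomology is bijective in degrees $p<k$ and injective in degree $k$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:zig}
\VE=\varepsilon_p(\kappa d)^{p+1}\quad\text{on }\widehat C^p,\qquad\varepsilon_p=-(-1)^{p(p+1)/2}.
\end{equation}
On normalized cochains of positive degree, $\kappa L_\alpha=R_\alpha$ by definition. If $X\in\widehat C^0$, then $X$ and $\lv\alpha+\rv\alpha$ are tangent to $E$, and so is their bracket. Hence $\kappa L_\alpha X=\kappa[X,\rv\alpha]=-R_\alpha X$. Since $\kappa$ kills normalized cochains, for $u$ with normalized values the bracket terms of $du$ drop out of $\kappa\,du$:
\[
\kappa\,du(\alpha_0,\dots,\alpha_q)=\sum_i(-1)^i\kappa L_{\alpha_i}u(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_q).
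\]
These values are again normalized. Iterating, and reversing the order of the $p+1$ factors, gives \eqref{eq:zig}. In particular, $\VE$ preserves linear cochains.

Next, let $c\in C^p$. Lemma \ref{lem:id} gives $d\delta c=\delta'dc$ and $(d\kappa)\delta'd=-\delta'(d\kappa)d$. Therefore
\[
(\kappa d)^{p+2}\delta c=(-1)^{p+1}\kappa\delta'd(\kappa d)^{p+1}c=(-1)^{p+1}d(\kappa d)^{p+1}c .
\]
As $\varepsilon_{p+1}=(-1)^{p+1}\varepsilon_p$, this shows that $\VE$ is a cochain map.

Now let $\mathrm{Tot}$ be the total complex of the $D^{n,q}_\lin$ with $n,q\geq0$. Its two augmentations induce maps
\[
H^p_\dl(\V)\xrightarrow{\ \iota\ }H^{p+1}(\mathrm{Tot})\xleftarrow{\ \delta'\ }H^p_\dl(W).
\]
The right one is bijective, because $\kappa$ contracts the augmented rows. By (a), the augmented columns are exact for $q\leq k$. So the left one is bijective for $p+1\leq k$ and injective for $p=k$.

It remains to compare the two maps. If $u\in D^{n,q}_\lin$ is killed by $d$ and $\delta'$, then $u=\delta'\kappa u$. For $n\geq1$, $u$ is therefore cohomologous to $\pm d\kappa u$, which is again killed by both. Starting from $\iota c$, for a cocycle $c\in\widehat C^p_\dl(\V)$, we obtain
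\[
[\iota c]=\pm[(d\kappa)^{p+1}\iota c]=\pm[\delta'\kappa(d\kappa)^{p+1}\iota c]=\pm[\delta'\,\VE(c)],
\]
by $\kappa\iota=\pm\id$ and \eqref{eq:zig}. The signs depend only on $p$. Together with (b), this proves the theorem.
\end{proof}

\end{document}
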